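\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\ga}{\gamma}
\newcommand{\Om}{\Omega}
\newcommand{\p}{\partial}
\newcommand{\ve}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{An elementary proof of single-logarithmic stability\\ for the Calder\'on problem with local data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Alessandrini and Kim that a conductivity which is known near the boundary depends with a logarithmic modulus on the Dirichlet to Neumann map of an arbitrary boundary portion. The proof rests on one weighted estimate, obtained by dividing Fourier coefficients. With a linear weight this estimate produces exponential solutions, and after an inversion it carries smallness across the known layer.
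\end{abstract}

\section{Introduction}

This note concerns the stable determination of a conductivity in a domain $\Om\subset\R^n$, $n\ge3$, from measurements on a portion $\Sigma$ of $\p\Om$, when the conductivity is given outside a set $D\subset\subset\Om$. For the Schr\"odinger equation, uniqueness in this setting is due to Ammari and Uhlmann \cite{AU} and logarithmic stability to Fathallah \cite{F}. Alessandrini and Kim \cite{AK} proved the corresponding estimate for conductivities, which is Theorem \ref{main} below. By the examples of Mandache \cite{M}, a logarithm cannot be avoided.

The proof in \cite{AK} continues a kernel built from two Green's functions, estimates its mixed derivatives, recovers a Dirichlet to Neumann map on an interior surface, and applies the stability theorem for full data. R\"uland and Salo \cite{RS} found another proof in the Schr\"odinger case. They combine the stability of the Cauchy problem with a singular value decomposition to get a quantitative Runge theorem, and use it to approximate the solutions of Sylvester and Uhlmann \cite{SU}. Both proofs draw on the quantitative unique continuation theory of \cite{ARRV}.

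Here we use no Green's functions and no approximation of solutions, and we quote no theorem on unique continuation, exponential solutions or inverse problems. The measurements bound $\int(q_1-q_2)v_1v_2$, where $q_j$ are the potentials associated with the conductivities and $v_j$ are solutions with traces supported in $\Sigma$. We remove the support condition from one factor at a time, at the cost of a H\"older exponent, and then insert exponential solutions. Both operations come from the same elementary estimate, Proposition \ref{solv}. Apart from the basic theory of Sobolev spaces, the only result taken from the literature is that a Lipschitz domain stays connected when a thin boundary layer is removed.

The individual devices have precedents. Two successive continuations occur already in \cite{AK}, at the level of kernels. Closest to our use of them are the argument by unique continuation and self-adjointness of Daud\'e, Enciso, Helffer, Kamran and Nicoleau \cite{DEHKN}, which passes from equality of local maps to equality of global ones, and the reciprocity argument of L\"u and Wang \cite{LW}, which gives stability for a discrete Calder\'on problem. Proposition \ref{onesided} is a dual form of \cite[Theorem 3]{RS}; see also \cite{BJ} for the cutoff argument. The Fourier series construction is H\"ahner's \cite{H}. Linear weights combined with an inversion are a classical route to unique continuation, see \cite{KRS}. Treating Cauchy data as a source in a larger domain follows \cite{ARRV}, and the final splitting of frequencies follows \cite{A}. Our contribution is to arrange these devices so that the whole theorem, with uniform constants, follows from a single estimate.

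Section \ref{prel} contains the assumptions and the statement. One of the assumptions, on connectedness, is tacit in \cite{AK}; see Remark \ref{conn}. In Section \ref{proofmain} we prove the weighted estimate and deduce Theorem \ref{main} from a H\"older bound, Theorem \ref{holder}. That bound is proved in Section \ref{core}.

\section{Notation and main assumptions}\label{prel}

Let $n\ge3$. We write $B_r(x)$ for open balls, $B_r=B_r(0)$, and $G_h=\{x\in G : \dist(x,\p G)>h\}$ for an open set $G$. Functions are real valued unless otherwise indicated.

\begin{defn}
An open set is of \emph{Lipschitz class} with constants $\rho_0,M_0$ if each of its boundary points is the origin of orthonormal coordinates $(x',x_n)$ in which, within the cylinder $\{|x'|<\rho_0/M_0,\ |x_n|<\rho_0\}$, the set is given by $x_n>Z(x')$. Here $Z(0)=0$ and $\|Z\|_\infty+\rho_0\|\nabla Z\|_\infty\le M_0\rho_0$.
\end{defn}

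Let $\Om\subset\R^n$ be bounded, open and connected, and let $D\subset\Om$ be open, with $\dist(D,\p\Om)\ge\rho_0$. Both are of Lipschitz class with constants $\rho_0,M_0$. We assume that $D$ does not separate the boundary of $\Om$, in the sense that
\begin{equation}\label{layer}
\{x\in\Om : \dist(x,\p\Om)<\rho_0\}\ \text{ lies in one component $U$ of }\ \Om\setminus\overline D .
\end{equation}
The accessible portion $\Sigma$ is an open subset of $\p\Om$ such that
\[
B_{d_0}(P)\cap\p\Om\subset\Sigma\qquad\text{for some }P\in\Sigma\text{ and }0<d_0\le\rho_0 .
\]
The conductivities $\ga_1,\ga_2$ satisfy
\begin{equation}\label{apriori}
\lambda<\ga_j<\lambda^{-1},\qquad \|\ga_j\|_{W^{2,\infty}(\Om)}\le E,\qquad \ga_1=\ga_2\ \text{ in }\Om\setminus\overline D ,
\end{equation}
where $\lambda>0$. The \emph{a-priori data} are $n,\lambda,E,\rho_0,M_0,d_0$ and $\operatorname{diam}\Om$. Unless a different dependence is stated, $C$ denotes positive constants determined by these data.

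\begin{defn}
Let $H^{1/2}_{co}(\Sigma)$ consist of the $f\in H^{1/2}(\p\Om)$ with support in $\Sigma$. The \emph{local Dirichlet to Neumann map} $\Lambda^\Sigma_\ga$ is the symmetric operator from this space to its dual given by
\[
\langle\Lambda^\Sigma_\ga f,g\rangle=\int_\Om\ga\nabla u\cdot\nabla v ,
\]
where $u,v\in H^1(\Om)$ have traces $f,g$ and $\operatorname{div}(\ga\nabla u)=0$ in $\Om$. The operator norm is denoted by $\|\cdot\|_*$.
\end{defn}

\begin{thm}\label{main}
Under the above assumptions,
\[
\|\ga_1-\ga_2\|_{L^\infty(\Om)}\le\omega\big(\|\Lambda^\Sigma_{\ga_1}-\Lambda^\Sigma_{\ga_2}\|_*\big),
\]
where $\omega$ is an increasing function on $[0,\infty)$ with $\omega(0)=0$ and
\[
\omega(t)\le C|\log t|^{-\delta}\quad\text{for }0<t<e^{-1},\qquad \delta=\frac4{(n+2)^2}.
\]
The constant $C$ depends only on the a-priori data.
\end{thm}

\begin{rem}\label{conn}
Condition \eqref{layer} holds for every $D$ if $\p\Om$ is connected. It also holds if $\Om\setminus\overline D$ is connected, as is assumed in \cite{RS}. It is not listed among the hypotheses of \cite[Theorem 2.5]{AK}, but the proof there needs it: Section 3 of that paper takes a domain $D'$, with $D\subset\subset D'\subset\subset\Om$, whose complement in a slight enlargement of $\Om$ is connected, and such a domain exists only under \eqref{layer}. The condition fails only when $D$ separates two components of $\p\Om$. Neither proof covers that case, and we make no claim about it.
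\end{rem}

\section{Proof of Theorem \ref{main}}\label{proofmain}

We start with the usual change of unknown. Put
\[
\sigma_j=\sqrt{\ga_j},\qquad q_j=\frac{\Delta\sigma_j}{\sigma_j},\qquad q=q_1-q_2,\qquad
\Bc_j(u,v)=\int_\Om(\nabla u\cdot\nabla v+q_juv),
\]
and extend $q_j$ by zero outside $\Om$. Then $\|q_j\|_\infty\le C$, and $q$ vanishes outside $\overline D$. For $u,v\in H^1(\Om)$, an integration by parts gives
\begin{equation}\label{liouville}
\int_\Om\ga_j\nabla\frac u{\sigma_j}\cdot\nabla\frac v{\sigma_j}
=\Bc_j(u,v)-\int_{\p\Om}\frac{\p_\nu\sigma_j}{\sigma_j}\,uv ,
\end{equation}
and the boundary term does not depend on $j$. By \eqref{liouville} and Poincar\'e's inequality,
\begin{equation}\label{coercive}
\|u\|^2_{H^1(\Om)}\le C\,\Bc_j(u,u)\qquad\text{for }u\in H^1_0(\Om).
\end{equation}
Thus the Dirichlet problem for $\Delta-q_j$ in $\Om$ is well posed, with bounds depending only on the a-priori data. Let
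\[
S_j=\{v\in H^1(\Om):\Delta v=q_jv\text{ in }\Om\},\qquad
S_j^\Sigma=\{v\in S_j: v|_{\p\Om}\in H^{1/2}_{co}(\Sigma)\}.
\]
If $v_j\in S_j^\Sigma$, then \eqref{liouville} shows that $v_j/\sigma_j$ solves the conductivity equation for $\ga_j$. Call its trace $f_j$. Since $\sigma_1=\sigma_2$ near $\p\Om$ and $\Lambda^\Sigma_{\ga_2}$ is symmetric, the left side of \eqref{liouville} with $(u,v)=(v_1,v_2)$ equals $\langle\Lambda^\Sigma_{\ga_j}f_1,f_2\rangle$ for both values of $j$. Subtracting, we obtain
\[
\int_\Om qv_1v_2=\langle(\Lambda^\Sigma_{\ga_1}-\Lambda^\Sigma_{\ga_2})f_1,f_2\rangle .
\]
From now on, $\ve$ is any number in $(0,e^{-1})$ with $\|\Lambda^\Sigma_{\ga_1}-\Lambda^\Sigma_{\ga_2}\|_*\le\ve$. By the trace inequality,
\begin{equation}\label{data}
\Big|\int_\Om qv_1v_2\Big|\le C\ve\,\|v_1\|_{H^1(\Om)}\|v_2\|_{H^1(\Om)}\qquad\text{for }v_j\in S_j^\Sigma .
\end{equation}
In Section \ref{core} we remove the restriction on the supports.

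\begin{thm}\label{holder}
There is $\beta\in(0,1)$, depending only on the a-priori data, such that
\begin{equation}\label{global}
\Big|\int_\Om qv_1v_2\Big|\le C\ve^\beta\|v_1\|_{H^1(\Om)}\|v_2\|_{H^1(\Om)}\qquad\text{for all }v_j\in S_j .
\end{equation}
\end{thm}

Taking real and imaginary parts, we see that \eqref{global} holds for complex solutions too. The following estimate is used both here and in Section \ref{core}.

\begin{prop}\label{solv}
Let $a$ be a unit vector, and let either
\begin{itemize}
\item[(a)] $\Oc=B_R$ and $\Phi(x)=a\cdot x$, or
\item[(b)] $\Oc=\{R_0<|x|<R\}$, with $R_0>0$, and $\Phi(x)=a\cdot x/|x|^2$.
\end{itemize}
Let $\|p\|_{L^\infty(\Oc)}\le M$. There are $C,\tau_0\ge1$, depending only on $n$, $M$ and the radii, such that for $\tau\ge\tau_0$ and every complex $F\in L^2(\Oc)$ the equation $\Delta z-pz=F$ has a solution $z\in H^1(\Oc)$ with
\begin{equation}\label{weighted}
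\big\|e^{-\tau\Phi}(\tau|z|+|\nabla z|)\big\|_{L^2(\Oc)}\le C\|e^{-\tau\Phi}F\|_{L^2(\Oc)} .
\end{equation}
If $F$ is real, $z$ may be taken real.
\end{prop}

\begin{proof}
(a) Rotate so that $a=e_1$, and extend $p$ and $F$ by zero to the cube $(-R,R)^n$. The functions $e^{ik\cdot x}$, $k\in\frac\pi R(\mathbb Z^n+\frac12e_1)$, form an orthogonal basis of $L^2$ on this cube. The operator $e^{-\tau x_1}\Delta e^{\tau x_1}$ multiplies them by
\[
m(k)=\tau^2-|k|^2+2i\tau k_1 .
\]
For $\tau\ge1$ we have $\tau+|k|\le C|m(k)|$. Indeed, $|\operatorname{Im}m|\ge\pi\tau/R$ for every $k$, and $|\operatorname{Re}m|\ge\frac34|k|^2$ when $|k|\ge2\tau$. Division of the Fourier coefficients by $m(k)$ therefore defines a right inverse $T$ of this operator, with
\[
\tau\|Tf\|_{L^2}+\|\nabla Tf\|_{L^2}\le C\|f\|_{L^2}.
\]
For large $\tau$ the norm of $pT$ on $L^2$ is at most $1/2$, and $z=e^{\tau x_1}T(I-pT)^{-1}(e^{-\tau x_1}F)$ is the required solution.

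(b) Put $y=x/|x|^2$ and $z^*(y)=|y|^{2-n}z(x)$. By Kelvin's identity $\Delta z^*=|y|^{-4}(\Delta z)^*$, the equation is equivalent to
\[
\Delta z^*-|y|^{-4}p(x)z^*=|y|^{-4}F^*\qquad\text{in }\{1/R<|y|<1/R_0\},
\]
and $\Phi(x)=a\cdot y$. Extend the potential and the right side by zero to $B_{1/R_0}$ and apply (a). On the annuli all the factors introduced by the change of variables are bounded, so \eqref{weighted} follows.

In both cases, if $F$ is real we may replace $z$ by its real part.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We may suppose that $\Om\subset B_R$ with $R=\operatorname{diam}\Om$. Set $\tau=\beta|\log\ve|/(8R)$. Our aim is the bound
\begin{equation}\label{aim}
\|\ga_1-\ga_2\|_{L^\infty(\Om)}\le C\tau^{-\delta}.
\end{equation}
This is trivial if $\tau<\tau_0$, so let $\tau\ge\tau_0$. Given $|\xi|\le\tau$, choose orthonormal vectors $a,b$ orthogonal to $\xi$, and put
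\[
\zeta_{1,2}=-\tfrac i2\xi\pm\Big(\tau a+i\sqrt{\tau^2-|\xi|^2/4}\;b\Big).
\]
The functions $e^{\zeta_j\cdot x}$ are harmonic, and their product is $e^{-i\xi\cdot x}$. Apply Proposition \ref{solv}(a) with $\Phi=\pm a\cdot x$, $p=q_j$ and $F=q_je^{\zeta_j\cdot x}$. We obtain solutions $v_j=e^{\zeta_j\cdot x}+z_j$ of $\Delta v_j=q_jv_j$ with
\[
\|e^{-\zeta_j\cdot x}z_j\|_{L^2(\Om)}\le C\tau^{-1},\qquad \|v_j\|_{H^1(\Om)}\le Ce^{2R\tau}.
\]
Since $\ve^\beta=e^{-8R\tau}$, estimate \eqref{global} gives
\[
|\widehat q(\xi)|\le C\tau^{-1}+C\ve^\beta e^{4R\tau}\le C\tau^{-1}\qquad\text{for }|\xi|\le\tau .
\]
Splitting the frequencies at $\rho=\tau^{2/(n+2)}\le\tau$ and using $\|q\|_{L^2}\le C$, we find
\[
\|q\|^2_{H^{-1}(\R^n)}\le C(\rho^n\tau^{-2}+\rho^{-2})\le C\tau^{-4/(n+2)} .
\]
The function $s=\sigma_1-\sigma_2$ has compact support in $\Om$ and satisfies $\Delta s-q_2s=q\sigma_1$. By \eqref{coercive},
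\[
\|s\|_{H^1}^2\le C\,\Bc_2(s,s)=-C\int_\Om q\sigma_1s\le C\|q\|_{H^{-1}(\R^n)}\|s\|_{H^1},
\]
so $\|s\|_{L^2}\le C\tau^{-2/(n+2)}$. Extended by zero, $s$ has Lipschitz constant at most $C$ in $\R^n$. Hence $|s|\ge\frac12\|s\|_\infty$ on a ball of radius $\|s\|_\infty/C$, and $\|s\|_\infty^{(n+2)/2}\le C\|s\|_{L^2}$. As $\ga_1-\ga_2=(\sigma_1+\sigma_2)s$, this proves \eqref{aim}.

The theorem follows with $\omega(t)=C|\log t|^{-\delta}$ for $0<t<e^{-1}$. For $t\ge e^{-1}$ we take $\omega(t)=Cet$, which suffices if $C\ge\lambda^{-1}$. If the two maps coincide, we let $\ve\to0$.
\end{proof}

\section{Proof of Theorem \ref{holder}}\label{core}

Part (b) of Proposition \ref{solv} lets us move smallness from one cube to the next. The resulting inequality takes the place of the three-spheres inequality.

\begin{prop}\label{cubes}
Let $W\subset\R^n$ be open and $\eta>0$. Suppose that $w\in H^1(W)$, $\|w\|_{L^2(W)}\le M$, $\|p\|_{L^\infty(W)}\le M$, and
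\begin{equation}\label{almost}
\Big|\int_W(\nabla w\cdot\nabla\phi+pw\phi)\Big|\le\eta\|\phi\|_{H^1(W)}\qquad\text{for all }\phi\in C_c^\infty(W).
\end{equation}
Let $Q,Q'$ be adjacent cubes of side $r$ with a common face, and suppose that the ball of radius $3nr$ concentric with $Q$ lies in $W$. Then
\[
\|w\|_{L^2(Q')}\le C\big(\eta+\|w\|_{L^2(Q)}\big)^\alpha,\qquad\alpha=\frac1{48n},
\]
where $C$ depends only on $n,M,r$.
\end{prop}

\begin{proof}
We may take $Q=[-r/2,r/2]^n$ and $Q'=Q+re_1$. Let
\[
\Oc=\{r/4<|x|<3nr\},\qquad \Oc'=\{2nr<|x|<3nr\},\qquad\Phi=x_1/|x|^2 .
\]
On $Q'$ we have $r/2\le x_1\le3r/2$ and $|x|\le\sqrt n\,x_1$. Hence
\[
\Phi\ge\frac2{3nr}\ \text{ on }Q',\qquad \Phi\le\frac1{2nr}\ \text{ on }\Oc',\qquad \Phi\le\frac4r\ \text{ on }\Oc .
\]
Let $F=w$ in $Q'$ and $F=0$ elsewhere. For $\tau\ge\tau_0$, Proposition \ref{solv}(b) gives a solution of $\Delta z-pz=F$ in $\Oc$ with
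\[
\|z\|_{H^1(\Oc)}\le Ce^{4\tau/r}\|w\|_{L^2(Q')},\qquad
\|z\|_{H^1(\Oc')}\le Ce^{-\tau/(6nr)}\|w\|_{L^2(Q')} .
\]
Fix $\chi\in C_c^\infty(\Oc)$ equal to $1$ on $\{r/2\le|x|\le2nr\}$, a set which contains $Q'$. Then
\[
(\Delta-p)(\chi z)=F+2\nabla\chi\cdot\nabla z+z\Delta\chi ,
\]
and the last two terms vanish outside $Q\cup\Oc'$. By density, \eqref{almost} holds for $\phi=\chi z$. Integrating by parts, we get
\[
\|w\|^2_{L^2(Q')}\le C\big(\eta+\|w\|_{L^2(Q)}\big)\|z\|_{H^1(\Oc)}+CM\|z\|_{H^1(\Oc')} .
\]
With $t=\eta+\|w\|_{L^2(Q)}$, it follows that
\[
\|w\|_{L^2(Q')}\le C\big(e^{4\tau/r}\,t+e^{-\tau/(6nr)}\big).
\]
If $t\le e^{-8\tau_0/r}$, choose $\tau$ so that $e^{4\tau/r}=t^{-1/2}$. The right side becomes $C(t^{1/2}+t^\alpha)\le 2Ct^\alpha$. For larger $t$ the claim follows from $\|w\|_{L^2(W)}\le M$.
\end{proof}

Next we fix the cubes. The boundary of the component $U$ in \eqref{layer} consists of $\p\Om$ and of some components of $\p D$, which are at distance at least $\rho_0$ from $\p\Om$. So $U$ is of Lipschitz class, with constants depending only on $\rho_0,M_0$. We use the following fact \cite[Proposition 5.5]{ARRV}: \emph{if $U$ is bounded, connected and of Lipschitz class, then $U_h$ is connected for all $h$ below a positive threshold depending only on the Lipschitz constants.}

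Fix $0<h<d_0/3$, depending only on the a-priori data, such that $U_h$ is connected and $B_{d_0/2}(P)$ contains two balls of radius $2h$, one inside $\Om$ and one outside. The latter is possible because $\p\Om$ is a Lipschitz graph near $P$. Put
\[
V=U_h\cup B_{d_0/2}(P),\qquad W=U\cup B_{d_0}(P).
\]
Then $V$ is open and connected, and $B_h(x)\subset W$ for all $x\in V$. Moreover, $W\cap\overline D=\emptyset$ and $W\cap\p\Om\subset\Sigma$.

Tile $\R^n$ by cubes of side $r=h/(4n)$, and keep those which meet $V$. Their number is at most some $N$ depending only on the a-priori data, and the concentric balls of radius $3nr$ lie in $W$. One of these cubes, $Q_0$, lies outside $\Om$. Since $V$ is open and connected, each of them is reached from $Q_0$ by a chain of at most $N$ such cubes in which consecutive ones share a face.

\begin{prop}\label{onesided}
Let $j\in\{1,2\}$, $\eta>0$ and $\theta=\alpha^N$. Let $F$ vanish outside $\overline D$, with $\|F\|_{L^2(\Om)}\le1$. If
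\[
\Big|\int_\Om Fz\Big|\le\eta\|z\|_{H^1(\Om)}\qquad\text{for all }z\in S_j^\Sigma,
\]
then
\[
\Big|\int_\Om Fz\Big|\le C\eta^\theta\|z\|_{H^1(\Om)}\qquad\text{for all }z\in S_j .
\]
\end{prop}

\begin{proof}
We may assume $\eta\le1$. Let $w\in H^1_0(\Om)$ solve $\Delta w-q_jw=F$, and extend it by zero. Then $\|w\|_{H^1(\R^n)}\le C$.

Given $\phi\in C_c^\infty(W)$, let $z\in S^\Sigma_j$ have the same trace on $\p\Om$ as $\phi$, so that $\|z\|_{H^1(\Om)}\le C\|\phi\|_{H^1(W)}$. Since $\Bc_j(w,z)=0$, $\phi-z\in H^1_0(\Om)$ and $F\phi=0$, we have
\[
\Bc_j(w,\phi)=\Bc_j(w,\phi-z)=\int_\Om Fz .
\]
Thus $w$ satisfies \eqref{almost} with $p=q_j$ and with $C\eta$ in place of $\eta$. It also vanishes on $Q_0$. Applying Proposition \ref{cubes} along the chains and summing over the cubes, we obtain
\begin{equation}\label{small}
\|w\|_{L^2(V)}\le C\eta^\theta .
\end{equation}

Choose $\chi\in C_c^\infty(\Om)$ with $\|\chi\|_{C^2}\le C$, equal to $1$ in $\Om_{2\rho_0/3}\supset\overline D$ and to $0$ outside $\Om_{\rho_0/3}$. By \eqref{layer} and $h<\rho_0/3$, the derivatives of $\chi$ are supported in $U_h\subset V$. For any $z\in S_j$,
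\begin{equation}\label{cut}
\int_\Om Fz=\int_\Om F\chi z=\int_\Om w\,(\Delta-q_j)(\chi z)=\int_{V\cap\Om} w\,(2\nabla\chi\cdot\nabla z+z\Delta\chi).
\end{equation}
The conclusion follows from \eqref{small} and the Cauchy--Schwarz inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{holder}]
Fix $v_1\in S_1^\Sigma$ of unit norm. By \eqref{data}, Proposition \ref{onesided} applies with $j=2$ and $F=qv_1/C$. It gives
\[
\Big|\int_\Om qv_1v_2\Big|\le C\ve^\theta\|v_1\|_{H^1(\Om)}\|v_2\|_{H^1(\Om)}\qquad\text{for }v_1\in S_1^\Sigma,\ v_2\in S_2 .
\]
Now fix $v_2\in S_2$ of unit norm. By the last estimate, the proposition applies with $j=1$, $F=qv_2/C$ and $\eta=C\ve^\theta$. This yields \eqref{global} with $\beta=\theta^2$.
\end{proof}

\begin{rem}
Identity \eqref{cut} only requires $z$ to be a solution near the support of $\chi$. If $\widetilde D$ is the intermediate domain of \cite{AK}, we may take $\chi$ supported in $\widetilde D$, with derivatives supported near $\p\widetilde D$, and decrease $h$ accordingly. The same proof then gives \eqref{global} for solutions in $\widetilde D$, with norms in $H^1(\widetilde D)$. By \eqref{liouville} on $\widetilde D$, this is the H\"older estimate for the interior Dirichlet to Neumann map in \cite[Theorem 3.1]{AK}.
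\end{rem}

\end{document}
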